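\documentclass[a4paper,oneside,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GB}{\mathbf{G}}
\newcommand{\RF}{\mathfrak{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

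\title{A short construction of the $\Lambda$-building\\ of a quasi-split reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GB$ be a quasi-split reductive group over a field with a valuation of arbitrary rank, assumed Henselian unless $\GB$ splits. H\'ebert, Izquierdo and Loisel proved that the gluing construction of Bruhat and Tits yields a building in Bennett's sense. They also showed that, when the valuation is coarsened, each fibre of the resulting projection is the product of a building and a vector space. We give a short proof of both statements. Four of Bennett's six axioms follow from two elementary properties of the apartment system. These two properties are read off from the root groups, and they pass to the fibres.
\end{abstract}

\tableofcontents

\section{Introduction}

The building of Bruhat and Tits \cite{BT1,BT2} is the basic geometric tool for studying a reductive group over a field with a real valuation. Many fields carry valuations of higher rank. For instance, a $d$-dimensional local field has one with values in the lexicographically ordered group $\Z^d$. Over such fields, Parshin \cite{Parshin} and Bennett \cite{Ben} used lattices to build spaces on which $\mathrm{PGL}_n$ and $\mathrm{SL}_n$ act, and Bennett formulated the axioms of a $\Lambda$-building. H\'ebert, Izquierdo and Loisel \cite{HIL} then treated all quasi-split groups and all value groups. This article gives a short proof of their main theorem.

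\subsection{Bennett's axioms and earlier work}

A $\Lambda$-building is a set covered by apartments and subject to six axioms (Definition~\ref{def:building}). For the space glued from a valued root datum, two of them are hard. Axiom (A3) puts any two points in an apartment, and (A5) asks for retractions that do not increase distances.

In \cite{HIL}, axiom (A3) comes from an affine Bruhat decomposition. This is proved as in \cite[7.3.4]{BT1}, using root data in residual groups. The classical proof of (A5) needs segments to be compact, which fails in higher rank. It is replaced in \cite{HIL} by an equivalence theorem of Bennett and Schwer \cite{BS} and the verification of another axiom, (CO). That verification in turn requires valued root data on the fibres of the projections, a reduction to $\R$-buildings, and an extension of scalars to Laurent series. The whole proof takes more than a hundred pages, and we know of no other. Appenzeller's recent construction \cite{App} concerns real closed fields, where the Cartan decomposition can be transferred from Lie groups.

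\subsection{The method}

We use none of the steps just listed. We isolate two properties of a system of apartments.
\begin{enumerate}
\item[(F)] For every sector-germ $e$ and every apartment $B$, finitely many apartments containing $e$ cover $B$.
\item[(O)] For every sector $Q$ with base point $z$ and every apartment $B\ni z$, there is an apartment containing $Q$ in which the sector opposite to $Q$ at $z$ lies in $B$.
\end{enumerate}
Property (F) comes from the rank one identity $u=v'mv''$. Property (O) is the factorization $U_z=U_z^+U_z^-N_z$ of the group generated by the root elements fixing $z$.

Here is why they imply (A3). Fix a point $x$ and an apartment $B$, and let $Y$ be the set of points of $B$ that share an apartment with $x$. By (F), the set $Y$ is non-empty and open in $B$. By (O), it is a finite union of closed polyhedra, one for each sector-germ of $B$. Finite unions of closed intervals behave over any ordered $\Q$-vector space as they do over $\R$, so $Y=B$. The same finite covering replaces compactness in the proof of (A5).

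Several ingredients are known. Section~\ref{sec:datum} and Proposition~\ref{prop:A2} are streamlined forms of \cite[6.3.1, 6.4.9, 7.1.11, 7.4.8]{BT1}, which were carried over to ordered groups in \cite{HIL}. Section~\ref{sec:qs} follows \cite[4.2]{BT2}. Property (F) appears for masures in \cite[Proposition~3.7]{Heb}, and our proof of it refines that of the Iwasawa decomposition in \cite[7.3.1]{BT1}. Property (O) is a variant of axiom (CO) of \cite{Parreau,BS}. Moving a point along a half-line is also the idea of \cite[7.3.6]{BT1}. Finite coverings are used to control retractions in \cite{Sch,BS}, where (A3) is a standing hypothesis. Fibres of projections of general $\Lambda$-buildings are studied in \cite{SS}. To our knowledge, the new points are the deduction of (A3) and (A6) from (F) and (O), and the use of these properties for the fibres.

\subsection{Main results}

We prove both parts of the main theorem of \cite[\S3.3]{HIL}, restated as Theorem~\ref{thm:main}. Remark~\ref{rem:statement} corrects one side assertion of the original statement. The proof gives more: any root datum with a valuation in an ordered $\Q$-vector space has a building (Theorem~\ref{thm:datum}).

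We use no result of \cite{HIL} and no theorem about affine buildings. Apart from basic facts on root systems and valued fields, we only quote the structure theory of quasi-split groups over an arbitrary field, stated in \S\ref{ss:recall}.

\subsection{Structure of the paper}

Section~\ref{sec:def} contains the definitions, the criterion based on (F) and (O), and the main theorem. In sections~\ref{sec:datum} and~\ref{sec:space} we glue a space from a valued root datum and check the hypotheses of the criterion. Section~\ref{sec:qs} constructs the valuation for a quasi-split group, and section~\ref{sec:proj} treats the fibres. The criterion is proved in section~\ref{sec:axioms}, which depends only on section~\ref{sec:def}.

\section{\texorpdfstring{$R$}{R}-buildings and statement of the main theorem}\label{sec:def}

\subsection{The standard apartment}

Let $R$ be a non-zero totally ordered $\Q$-vector space. Let $V$ be a finite-dimensional $\Q$-vector space, and let $\Phi$ be a root system spanning $V^*$, with Weyl group $W$. Put $\A=V\otimes_\Q R$ and write $tv$ for $v\otimes t$. If $R$ is a real vector space, then $\A=V_\R\otimes_\R R$, as in \cite{HIL}. For $\alpha\in\Phi$ and $\lambda\in R$, put
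\begin{gather*}
D_{\alpha,\lambda}=\{x\in\A\mid\alpha(x)+\lambda\geq0\},\qquad H_{\alpha,\lambda}=\{x\in\A\mid\alpha(x)+\lambda=0\},\\
r_{\alpha,\lambda}(x)=x-(\alpha(x)+\lambda)\alpha^\vee.
\end{gather*}
A \textbf{polyhedron} is a finite intersection of sets $D_{\alpha,\lambda}$. The \textbf{standard distance} is $d(x,y)=\|x-y\|$, where $\|v\|=\frac12\sum_{\alpha\in\Phi}|\alpha(v)|$.

An \textbf{apartment type} $(\A,\Phi,(\Gamma_\alpha),\widehat W)$ specifies, in addition, non-empty sets $\Gamma_\alpha\subset R$ and a subgroup $\widehat W$ of $W\ltimes\A$. The $H_{\alpha,\lambda}$ with $\lambda\in\Gamma_\alpha$ are the \textbf{walls}. The group $\widehat W$ must permute the walls and contain the reflections in them. A \textbf{half-apartment} is a set $D_{\alpha,\lambda}$ bounded by a wall. A set is \textbf{enclosed} if it is a finite intersection of half-apartments. We count the empty set as enclosed, which is automatic when some $\Gamma_\alpha$ has two elements.

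A positive system $\Phi^+$ defines a \textbf{chamber} $C=\{v\in\A\mid\alpha(v)>0\ \forall\alpha\in\Phi^+\}$ and, with weak inequalities, a cone $\ov C$. A \textbf{sector} is a set $x+\ov C$, and its \textbf{opposite} at $x$ is $x-\ov C$. We use two kinds of \textbf{germs}:
\begin{itemize}
\item the \textbf{sector-germ} of direction $C$ is the filter generated by the sectors $x+\ov C$, $x\in\A$;
\item the \textbf{local chamber} of direction $C$ at $x$ is the filter generated by the sets $\{x+v\mid v\in C,\ \|v\|<\varepsilon\}$, $\varepsilon>0$.
\end{itemize}
A set \textbf{contains} a germ if it contains one of its members.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The sectors based at a given point cover $\A$.
\item If finitely many polyhedra cover $\A$, then each germ lies in one of them.
\item A polyhedron containing a local chamber at $x$ contains $x$. A polyhedron containing the sector-germ of direction $C$ is stable under translation by $\ov C$. A polyhedron containing two opposite sector-germs is $\A$.
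\item An element of $W\ltimes\A$ that fixes a member of a local chamber pointwise is trivial.
\item If $P$ is a polyhedron, $x\in\A$ and $v\in V$, then $\{t\in R\mid x+tv\in P\}$ is a closed interval: it is empty, or its end points lie in $R\cup\{\pm\infty\}$ and it contains the finite ones.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a given $W$-orbit, choose $v$ maximizing $\sum_{\alpha\in\Phi^+}\alpha(v)$. The reflection in a simple root $\beta$ subtracts a positive multiple of $\beta(v)$ from this sum. Hence $v\in\ov C$.

(2) and (3). The set $D_{\alpha,\lambda}$ contains the sector-germ of direction $C$ exactly when $\alpha>0$ on $C$. It contains the local chamber of direction $C$ at $x$ exactly when $\alpha(x)+\lambda>0$, or $\alpha(x)+\lambda=0$ and $\alpha>0$ on $C$. This gives (3). In all other cases $D_{\alpha,\lambda}$ misses a member of the germ. So a polyhedron not containing a germ misses one of its members. Finitely many members have a common point, which gives (2).

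(4) The element fixes $x+v$ and $x+v/2$ for some $v\in C$. Its linear part therefore preserves $\Phi^+$ and is trivial. A translation with a fixed point is trivial.

(5) Each inequality $\alpha(x)+\lambda+t\alpha(v)\geq0$ can be solved for $t$, since $\alpha(v)\in\Q$.
\end{proof}

\subsection{Definition of \texorpdfstring{$R$}{R}-buildings}

An \textbf{apartment} of a given type is a set $A$ with a family of bijections $\A\to A$, called charts, that form a single $\widehat W$-orbit. An \textbf{isomorphism} of apartments is a bijection carrying charts to charts. All the notions above transfer to $A$.

\begin{definition}[\cite{Ben}, in the form used in \cite{HIL}]\label{def:building}
An \textbf{$R$-building} is a set $\I$ covered by subsets, called apartments, such that:
\begin{enumerate}[label=(A\arabic*)]
\item Each of these subsets has the structure of an apartment of one given type.
\item For apartments $A$ and $B$, the set $A\cap B$ is enclosed in $A$, and some isomorphism $A\to B$ fixes it pointwise.
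\item Any two points lie in an apartment.
\item Any two sector-germs lie in an apartment.
\item For each apartment $A$ and each $x\in A$, there is a retraction $\rho:\I\to A$ that does not increase $d$ and satisfies $\rho^{-1}(x)=\{x\}$.
\item If three apartments meet pairwise in half-apartments, they have a common point.
\end{enumerate}
In (A5), the value $d(x,y)$ is computed in any apartment containing $x$ and $y$, which makes sense by (A2) and (A3).
\end{definition}

Axiom (A5) gives the triangle inequality: retract onto an apartment containing two of the three points. The following criterion is proved in section~\ref{sec:axioms}.

\begin{theorem}\label{thm:criterion}
A set covered by apartments and satisfying \textup{(A1)}, \textup{(A2)}, \textup{(F)} and \textup{(O)} is an $R$-building.
\end{theorem}

\subsection{Main theorem}

Let $\K$ be a field with a valuation $\omega$ whose value group $\Lambda$ is non-zero. Let $S$ be the ordered set of Archimedean classes of $\Lambda$. Let $\RF^S\subset\R^S$ be the lexicographically ordered space of families with well-ordered support. By Hahn's theorem we may view $\Lambda$ inside $\RF^S$, so that the support of each non-zero $\lambda\in\Lambda$ begins at the class of $\lambda$.

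Let $\GB$ be a connected quasi-split reductive $\K$-group, with a maximal split torus $\mathbf S$ and relative root system $\Phi$. Put $V=(X_*(\mathbf S)\otimes\Q)/\Phi^\perp$. The space $\I(\K,\omega,\GB)$ of \cite{HIL} is defined in \S\ref{ss:descent}.

\begin{theorem}\label{thm:main}
Assume that $\GB$ is split or that $\K$ is Henselian.
\begin{enumerate}[label=(\roman*)]
\item With the standard distance, $\I(\K,\omega,\GB)$ is an $\RF^S$-building of type $(\A,\Phi,(\Gamma_\alpha),\wt W)$, where $\A=V\otimes\RF^S$ and $\wt W$ is the group induced on $\A$ by its stabilizer in $\GB(\K)$. The group $\GB(\K)$ acts by isometries that restrict to isomorphisms of apartments, and it is transitive on apartments. Each $\Gamma_\alpha$ is unbounded. The group it generates contains $\Lambda$ with finite index if $2\alpha\notin\Phi$, and contains $\frac12\Lambda$ with finite index if $2\alpha\in\Phi$.
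\item Let $s\in S$, let $\pi:\RF^S\to\RF^{S_{\leq s}}$ be the projection, and put $R_0=\ker\pi$. The formula $[g,x]\mapsto[g,\pi(x)]$ defines a $\GB(\K)$-equivariant surjection
\[\pi:\I(\K,\omega,\GB)\longrightarrow\I(\K,\pi\circ\omega,\GB).\]
The fibre over a point $X$ is a product $\I_X\times(\Phi_X^\perp\otimes R_0)$. Here $\Phi_X\subset\Phi$ is a root system, and $\I_X$ is an $R_0$-building of type $(\A_X,\Phi_X,(\Gamma_{X,\alpha}),\wt W_X)$, where $\A_X$ is an affine space under $(V/\Phi_X^\perp)\otimes R_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:statement}
(a) In \cite{HIL} it is stated that $\Lambda$ has finite index in $\langle\Gamma_\alpha\rangle$ for every $\alpha$. By (i), when $2\alpha\in\Phi$ this holds if and only if $\Lambda/2\Lambda$ is finite. That is why $\frac12\Lambda$ appears above.

(b) The definition of an apartment type in \cite{HIL} also asks that $0\in\Gamma_\alpha$. This is only a normalization. Move the origin to a point lying on a wall for each simple root. The reflections in these walls generate a copy of $W$, so a wall of every direction passes through that point. If $\Phi$ is not reduced, also replace $\Gamma_{2\alpha}$ by $2\Gamma_\alpha$, which adds no wall (\S\ref{ss:values}).
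\end{remark}

\section{Root data with a valuation in \texorpdfstring{$R$}{R}}\label{sec:datum}

In this section and the next, $\Phi$ is reduced.

\subsection{Axioms}

We list the properties of a generating root datum that we need. Let $G$ be a group with a subgroup $N$ and non-trivial subgroups $U_\alpha$, $\alpha\in\Phi$. Let $N\to W$ be a surjective homomorphism with kernel $T$. We assume the following for every positive system $\Phi^+$.
\begin{enumerate}[label=(R\arabic*)]
\item The group $G$ is generated by $N$ and the $U_\alpha$, and $nU_\alpha n^{-1}=U_{n\alpha}$ for $n\in N$.
\item For any order on $\Phi^+$, multiplication is a bijection from $\prod_{\alpha\in\Phi^+}U_\alpha$ onto a subgroup $U^+$. If $\alpha$ is simple, the product of the $U_\beta$ with $\beta\in\Phi^+\setminus\{\alpha\}$ is a normal subgroup of $U^+$.
\item Let $U^-$ be the group attached to $-\Phi^+$. If $nu^-u^+=1$ with $n\in N$ and $u^\pm\in U^\pm$, then $n=u^-=u^+=1$.
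\end{enumerate}
Since $T$ normalizes $U^-$, axiom (R3) implies:
\begin{equation}\label{eq:unique}
\text{a factorization $g=nu^-u^+$ is determined by $g$ and the coset $nT$.}
\end{equation}

Let $\varphi_\alpha:U_\alpha\to R\cup\{\infty\}$ be maps, and let $\nu:N\to W\ltimes\A$ be a homomorphism lifting $N\to W$. For $u\in U_\alpha$ we write $\varphi(u)=\varphi_\alpha(u)$, $D(u)=D_{\alpha,\varphi(u)}$ and $H(u)=H_{\alpha,\varphi(u)}$, with the convention $D_{\alpha,\infty}=\A$. For a non-empty subset $\Omega$ of $\A$, put
\[U_{\alpha,\Omega}=\{u\in U_\alpha\mid\Omega\subset D(u)\}.\]

\begin{definition}
The pair $(\varphi,\nu)$ is an \textbf{$R$-valuation} if the following hold for all $x\in\A$.
\begin{enumerate}[label=(V\arabic*)]
\item Each $U_{\alpha,x}$ is a subgroup, and $\varphi(u)=\infty$ if and only if $u=1$.
\item $D(nun^{-1})=\nu(n)D(u)$ for $n\in N$ and $u\in U_\alpha$.
\item For any positive system and any order, $U_x^+=\prod_{\alpha\in\Phi^+}U_{\alpha,x}$ is a subgroup.
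\item Each $u\in U_\alpha\setminus\{1\}$ can be written $u=v'\,m(u)\,v''$, where $v',v''\in U_{-\alpha}$ and $m(u)\in N$ satisfy $\varphi(v')=\varphi(v'')=-\varphi(u)$ and $\nu(m(u))=r_{\alpha,\varphi(u)}$.
\end{enumerate}
\end{definition}

By (V1), for $u,u'\in U_\alpha$ we have $\varphi(u^{-1})=\varphi(u)$ and $\varphi(uu')\geq\min(\varphi(u),\varphi(u'))$, with equality when $\varphi(u)\neq\varphi(u')$. Put $\Gamma_\alpha=\varphi(U_\alpha\setminus\{1\})$ and $\wt W=\nu(N)$. By (V2) and (V4), the tuple $(\A,\Phi,(\Gamma_\alpha),\wt W)$ is an apartment type.

Let $U_\Omega$ be the group generated by all the $U_{\alpha,\Omega}$. By (R2) and (V3), the set $U_\Omega^+=\prod_{\alpha\in\Phi^+}U_{\alpha,\Omega}$ equals $\bigcap_{x\in\Omega}U_x^+$, so it is a subgroup. We define $U_\Omega^-$ in the same way.

\subsection{Factorization of \texorpdfstring{$U_\Omega$}{U(Omega)}}

\begin{lemma}\label{lem:rankone}
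Let $u\in U_\alpha$ and $v\in U_{-\alpha}$ satisfy $\varphi(u)+\varphi(v)\geq0$, that is, $D(u)\cap D(v)\neq\emptyset$. Then
\[vu=n\,u_1v_1,\qquad u_1\in U_\alpha,\quad v_1\in U_{-\alpha},\quad\varphi(u_1)\geq\varphi(u),\quad\varphi(v_1)\geq\varphi(v),\]
where $n=n(u,v)\in N$ is as follows.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi(u)+\varphi(v)=0$, then $n=m(u)$.
\item If $\varphi(u)+\varphi(v)>0$, then $n\in T$ and $\nu(n)=1$.
\end{enumerate}
In both cases $\nu(n)$ fixes $D(u)\cap D(v)$ pointwise.
\end{lemma}

\begin{proof}
We may assume $u,v\neq1$. Write $u=v'mv''$ as in (V4).

(a) Here $D(u)\cap D(v)=H(u)$. We have $vu=m\,(m^{-1}vv'm)\,v''$ and $\varphi(v'')=\varphi(v)$. The set $D(vv')$ contains $D(v)$, and $\nu(m)$ exchanges $D(v)$ and $D(u)$. So $\varphi(m^{-1}vv'm)\geq\varphi(u)$ by (V2).

(b) Here $\varphi(v)>\varphi(v')$, so $\varphi(vv')=-\varphi(u)$. By (V4) we can write $vv'=u'm'u''$ with $\varphi(u')=\varphi(u)$ and $\nu(m')=\nu(m)$. The element $n=m'm$ satisfies $\nu(n)=1$, and
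\[vu=n\,(n^{-1}u'n)\,(m^{-1}u''m\,v'').\]
Thus $vu=nu_1v_1$ with $\varphi(u_1)=\varphi(u)$. Now apply the same argument to $u^{-1}v^{-1}$, exchanging $\alpha$ and $-\alpha$. Take inverses and move the factor in $\ker\nu$ to the left. This gives a factorization of $vu$ in $TU_\alpha U_{-\alpha}$ whose last factor has valuation $\varphi(v)$. By \eqref{eq:unique}, the two factorizations coincide.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $N_\Omega$ be generated by the elements $n(u,v)$ with $u\in U_{\alpha,\Omega}$, $v\in U_{-\alpha,\Omega}$ and $\alpha\in\Phi$. For every positive system,
\[U_\Omega=N_\Omega\,U_\Omega^-\,U_\Omega^+.\]
Moreover $N\cap U_\Omega=N_\Omega$, and this group fixes $\Omega$ pointwise.
\end{proposition}

\begin{proof}
Put $Z=N_\Omega U_\Omega^-U_\Omega^+$. Let $\alpha$ be a simple root, and let $E^\pm$ be the product of the $U_{\pm\beta,\Omega}$ for $\beta\in\Phi^+\setminus\{\alpha\}$. Apply (R2) and (V3) to $\pm\Phi^+$ and $\pm r_\alpha\Phi^+$. We find that $E^+$ and $E^-$ are groups normalized by $U_{\alpha,\Omega}$ and $U_{-\alpha,\Omega}$. By Lemma~\ref{lem:rankone}, the elements $n(u,v)$ attached to $\alpha$ lie in $\langle U_{\alpha,\Omega},U_{-\alpha,\Omega}\rangle$, so they normalize $E^-$ too. The same lemma gives
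\[Z=N_\Omega\,E^-\,U_{-\alpha,\Omega}\,U_{\alpha,\Omega}\,E^+\subset N_\Omega\,(E^-U_{\alpha,\Omega})\,(U_{-\alpha,\Omega}E^+).\]
The right side is the set $Z$ attached to $r_\alpha\Phi^+$. By symmetry the two sets are equal, so $Z$ does not depend on $\Phi^+$. It is therefore stable under right multiplication by every $U_{\beta,\Omega}$. As $1\in Z\subset U_\Omega$, we get $Z=U_\Omega$. The last assertions follow from (R3) and Lemma~\ref{lem:rankone}.
\end{proof}

\section{The building of a valued root datum}\label{sec:space}

\subsection{Construction}

As in \cite[7.4.1]{BT1}, declare $(g,x)\sim(h,y)$ in $G\times\A$ if there is $n\in N$ with $y=\nu(n)x$ and $g^{-1}hn\in U_x$. This is an equivalence relation, because $nU_xn^{-1}=U_{\nu(n)x}$ by (V2). Let $\I$ be the quotient, with the action $g[h,x]=[gh,x]$.

Since $N\cap U_x$ fixes $x$, the map $x\mapsto[1,x]$ is injective. We use it to view $\A$ inside $\I$. By definition, for $x,y\in\A$,
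\begin{equation}\label{eq:action}
gx=y\iff g\in nU_x\ \text{ for some $n\in N$ with }\nu(n)x=y.
\end{equation}
In particular $N$ acts on $\A$ through $\nu$, and $u\in U_\alpha$ fixes $D(u)$. The apartments of $\I$ are the sets $g\A$, with the charts $x\mapsto gx$.

\begin{lemma}\label{lem:unip}
Let $u\in U^+$ and $x\in\A$. If $ux\in\A$, then $u\in U_x^+$, and so $ux=x$.
\end{lemma}

\begin{proof}
By \eqref{eq:action} and Proposition~\ref{prop:factor}, we have $u=nu^-u^+$ with $u^\pm\in U_x^\pm$. Then $u=u^+$ by (R3).
\end{proof}

\subsection{Axioms (A1) and (A2)}

\begin{proposition}\label{prop:A2}
Let $g\in G$, and suppose that $\Omega=\A\cap g^{-1}\A$ is non-empty. Then $g=nu^-u^+$, where $n\in N$ and the factors $u_\alpha\in U_\alpha$ of $u^-\in U^-$ and $u^+\in U^+$ satisfy $\Omega=\bigcap_{\alpha\in\Phi}D(u_\alpha)$. In particular $\Omega$ is enclosed, and $g$ acts on it as $n$ does.
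\end{proposition}

\begin{proof}
We first show by induction that $g\in NU_F$ for every non-empty finite set $F\subset\Omega$. For a single point this is \eqref{eq:action}. Suppose that $g\in NU_F$, and let $x\in\Omega$. Choose $y\in F$ and a positive system for which $x\in y+\ov C$. Write $g=nu^-u^+$ with $u^\pm\in U_F^\pm$. Since $U_y^+\subset U_x^+$, the element $u^+$ lies in $U_x^+$ and fixes $x$. Hence $u^-x=n^{-1}gx\in\A$, and $u^-\in U_x^-$ by Lemma~\ref{lem:unip}. Thus $g\in NU_{F\cup\{x\}}$.

Now fix a positive system. By \eqref{eq:unique}, the element $g$ has at most $|W|$ factorizations $nu^-u^+$. The $i$-th of them defines a subset $\Omega_i=\bigcap_\alpha D(u_\alpha)$ of $\Omega$. By the first paragraph and Proposition~\ref{prop:factor}, every finite subset of $\Omega$ lies in some $\Omega_i$. If no $\Omega_i$ were equal to $\Omega$, choosing one point of $\Omega$ outside each would contradict this.
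\end{proof}

If $g\A=\A$, all the $u_\alpha$ are trivial. So the stabilizer of $\A$ is $N$, and the charts of an apartment form one $\wt W$-orbit. This is (A1). The isomorphism $x\mapsto g^{-1}nx$ from $\A$ to $g^{-1}\A$ fixes $\Omega$. As $G$ is transitive on apartments, (A2) follows.

\subsection{Properties (F) and (O)}

\begin{proposition}\label{prop:F}
For every positive system, each apartment is covered by finitely many apartments $u\A$ with $u\in U^+$. The space $\I$ satisfies \textup{(F)}.
\end{proposition}

\begin{proof}
Let $\mathcal Y(\Phi^+)$ be the family of subsets of $\I$ that have such a covering. Let $u\in U_\alpha\setminus\{1\}$, and write $u=v'mv''$ as in (V4). The sets $D(u)$ and $D(v'')$ cover $\A$. The element $u$ fixes the first and acts as $v'm$ on the second. Hence
\[u\A\subset\A\cup v'\A.\]
If $\alpha$ is simple, every element of $U^+$ has the form $u_0u$, with $u\in U_\alpha$ and $u_0$ a product of root elements for $\Phi^+\setminus\{\alpha\}$. Both $u_0$ and $u_0v'$ lie in the group attached to $r_\alpha\Phi^+$. Therefore $\mathcal Y(\Phi^+)\subset\mathcal Y(r_\alpha\Phi^+)$, and so the family does not depend on $\Phi^+$. It is then stable under $N$ and under every $U_\beta$, hence under $G$. It contains $\A$, so it contains every apartment.

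An element $u=\prod u_\alpha$ of $U^+$ fixes $\bigcap_{\alpha\in\Phi^+}D(u_\alpha)$. So $u\A$ contains the sector-germ of $\A$ of direction $C$. Every sector-germ is a $G$-translate of such a germ, which gives (F).
\end{proof}

\begin{proposition}\label{prop:O}
If $z\in\A\cap h\A$, then $h\in U_z^+U_z^-N$ for every positive system. The space $\I$ satisfies \textup{(O)}.
\end{proposition}

\begin{proof}
By \eqref{eq:action} and Proposition~\ref{prop:factor}, we have $h^{-1}\in NU_z^-U_z^+$. This is the first claim. For (O), we may take $Q=z+\ov C\subset\A$, and then $B=u^+u^-\A$ with $u^\pm\in U_z^\pm$. The element $u^\pm$ fixes $z\pm\ov C$. So the apartment $u^+\A$ contains $Q$, and its sector opposite to $Q$ is $u^+(z-\ov C)=u^+u^-(z-\ov C)\subset B$.
\end{proof}

Theorem~\ref{thm:criterion} now gives the following result.

\begin{theorem}\label{thm:datum}
The space $\I$ is an $R$-building of type $(\A,\Phi,(\Gamma_\alpha),\wt W)$. The group $G$ permutes its charts transitively, and hence acts by isometries.
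\end{theorem}

\section{The valuation of a quasi-split group}\label{sec:qs}

\subsection{Structure theory over an arbitrary field}\label{ss:recall}

Let $\mathbf T$ be the centralizer of $\mathbf S$, which is a maximal torus. Put $G=\GB(\K)$, let $N$ be the group of rational points of the normalizer of $\mathbf S$, and put $U_\alpha=\mathbf U_\alpha(\K)$. We write $\Phi_\nd$ for the set of non-divisible roots.

Let $\wt\K/\K$ be the splitting field of $\GB$, with Galois group $\Sigma$. The symbols $\wt G$, $\wt N$, $\wt T$, $\wt\Phi$, $\wt U_a$, $\wt V$ and $\wt\A$ refer to the split group $\GB_{\wt\K}$ and its torus $\mathbf T_{\wt\K}$. We have $N\subset\wt N$, $V=\wt V^\Sigma$ and $\A=\wt\A^\Sigma$. For $\alpha\in\Phi_\nd$, let $\wt\Phi_\alpha$ be the set of $a\in\wt\Phi$ whose restriction to $\mathbf S$ is $\alpha$ or $2\alpha$. These sets partition $\wt\Phi$, and the $\wt\Phi_\alpha$ with $\alpha>0$ make up a positive system. The following facts involve no valuation.

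\begin{enumerate}[label=(Q\arabic*)]
\item \cite[4.1.19]{BT2}, \cite[6.1.2, 6.1.6, 6.1.11, 6.1.15]{BT1}. Both $(G,N,(U_\alpha)_{\alpha\in\Phi_\nd})$ and $(\wt G,\wt N,(\wt U_a))$ satisfy (R1)--(R3). Moreover, let $Y_a\subset\wt U_a$ ($a>0$) be subgroups such that each $[Y_a,Y_b]$ lies in the group generated by the $Y_{ia+jb}$ with $i,j\geq1$. Then the product of the $Y_a$, in any order, is a subgroup.

\item \cite[3.2, 4.1.3]{BT2}. There is a Chevalley--Steinberg system of isomorphisms $x_a:\wt\K\to\wt U_a$. For $t\in\wt T$ and $\sigma\in\Sigma$ it satisfies
\[t\,x_a(y)\,t^{-1}=x_a(a(t)y),\qquad\sigma(x_a(y))=x_{\sigma a}(\pm\sigma y).\]
For $b\neq-a$, the commutator $[x_a(y),x_b(z)]$ is a product of elements $x_{ia+jb}(c_{ij}y^iz^j)$ with $i,j\geq1$ and $c_{ij}\in\Z$. The group $\wt N$ is generated by $\wt T$ and elements $m_a$ lifting the reflections $r_a$, for which
\[m_a\,x_b(y)\,m_a^{-1}=x_{r_ab}(\pm y),\qquad x_{-a}(y^{-1})\,x_a(y)\,x_{-a}(y^{-1})=a^\vee(y)\,m_a\quad(y\neq0).\]

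\item \cite[4.1.5--4.1.11]{BT2}. Let $\alpha\in\Phi_\nd$. There is a field $\K\subset L\subset\wt\K$ with the following properties.

If $2\alpha\notin\Phi$, the groups $U_{\pm\alpha}$ are parametrized by the elements $x_{\pm\alpha}(y)$, $y\in L$. If $2\alpha\in\Phi$, then $L$ has a $\K$-automorphism $y\mapsto\bar y$ of order two. The groups $U_{\pm\alpha}$ are then parametrized by the elements $x_{\pm\alpha}(y,z)$ with $y,z\in L$ and $y\bar y=z+\bar z$, and $U_{\pm2\alpha}$ is given by $y=0$.

In both cases such an element is a product $\prod_{a\in\wt\Phi_{\pm\alpha}}x_a(t_a)$, in a suitable order. Up to sign, $t_a$ is a $\Sigma$-conjugate of $y$ if $a|_{\mathbf S}=\pm\alpha$, and of $z$ if $a|_{\mathbf S}=\pm2\alpha$. Finally, when the middle factor is non-trivial, the products
\[x_{-\alpha}(y^{-1})\,x_\alpha(y)\,x_{-\alpha}(y^{-1}),\qquad x_{-\alpha}(yz^{-1},\bar z^{-1})\,x_\alpha(y,z)\,x_{-\alpha}(y\bar z^{-1},\bar z^{-1})\]
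lie in $N$ and lift $r_\alpha$.
\end{enumerate}

Put $R=\RF^S$. As $\K$ is Henselian or $\wt\K=\K$, the valuation $\omega$ extends uniquely to $\wt\K$, with values in $\Lambda\otimes\Q\subset R$. The extension is $\Sigma$-invariant, and $\Lambda$ has finite index in $\omega(\wt\K^\times)$ \cite[\S3.2, \S4.1]{EP}.

\subsection{The split group}

Put $\varphi(x_a(y))=\omega(y)$. Axiom (V1) is clear. Axiom (V3) follows from (Q1) and the commutator formula, since $\omega(c_{ij}y^iz^j)\geq i\omega(y)+j\omega(z)$.

For $n\in\wt N$, there is at most one affine map $\nu(n)$ that has the same linear part as $n$ and satisfies (V2). Indeed, a translation preserving every $D(u)$ is trivial. The elements $n$ for which $\nu(n)$ exists form a subgroup, on which $\nu$ is a homomorphism. By (Q2), this subgroup contains $m_a$, with $\nu(m_a)=r_{a,0}$. It also contains each $t\in\wt T$, which acts as the translation by the vector $\tau$ with $a(\tau)=-\omega(a(t))$ for all $a$. So $\nu$ is defined on all of $\wt N$.

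Finally $\nu(a^\vee(y)m_a)=r_{a,\omega(y)}$, and the last formula of (Q2) gives (V4). Thus $(\varphi,\nu)$ is an $R$-valuation for $\wt G$.

\subsection{Descent}\label{ss:descent}

By (Q2) and the invariance of $\omega$, we have $D(\sigma u)=\sigma D(u)$ for $\sigma\in\Sigma$ and $u\in\wt U_a$. By uniqueness, $\nu(\sigma n)=\sigma\nu(n)\sigma^{-1}$. So $N$ preserves $\A=\wt\A^\Sigma$, and we still write $\nu$ for this action. For $\alpha\in\Phi_\nd$, put
\[\varphi(x_{\pm\alpha}(y))=\omega(y),\qquad\varphi(x_{\pm\alpha}(y,z))=\tfrac12\omega(z).\]

\begin{proposition}\label{prop:descent}
The pair $(\varphi,\nu)$ is an $R$-valuation of $(G,N,(U_\alpha)_{\alpha\in\Phi_\nd})$.
\end{proposition}

\begin{proof}
The relation $y\bar y=z+\bar z$ gives $\omega(y)\geq\frac12\omega(z)$. So, by (Q3), an element $u=\prod x_a(t_a)$ of $U_\alpha$ satisfies
\[D(u)=\A\cap\bigcap_{a\in\wt\Phi_\alpha}D(x_a(t_a)).\]
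Let $x\in\A$, and fix a positive system of $\Phi$. By uniqueness of the factorization in $\wt U^+$, we obtain
\[\prod_{\alpha>0}U_{\alpha,x}=U^+\cap\wt U_x^+,\qquad U_{\alpha,x}=U_\alpha\cap\wt U_x^+\quad(\alpha>0).\]
Therefore (V1), (V2) and (V3) for $G$ follow from the same axioms for $\wt G$.

The last formulas of (Q3) write each $u\in U_\alpha\setminus\{1\}$ as $v'mv''$, where $\varphi(v')=\varphi(v'')=-\varphi(u)$ and $m$ lifts $r_\alpha$. If $x\in H(u)$, then $u$, $v'$ and $v''$ lie in $\wt U_x$, so $m\in\wt N\cap\wt U_x$. By Proposition~\ref{prop:factor} for $\wt G$, the element $m$ fixes $x$. Hence $\nu(m)=r_{\alpha,\varphi(u)}$ on $\A$, which is (V4).
\end{proof}

We define $\I(\K,\omega,\GB)$ as the space that section~\ref{sec:space} attaches to this valuation. It is the space of \cite[\S7]{HIL}. Indeed, the maps $\varphi_\alpha$ are the same, and divisible roots add nothing to the groups $U_x$. The two actions of $N$ agree on $\mathbf T(\K)$ and on the elements $m(u)$, which together generate $N$.

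\subsection{Sets of values and proof of part (i)}\label{ss:values}

If $\alpha\in\Phi_\nd$ and $2\alpha\notin\Phi$, then $\Gamma_\alpha=\omega(L^\times)$. If $2\alpha\in\Phi$, put $\Gamma_{2\alpha}=\{\omega(z)\mid z\in L^\times,\ z+\bar z=0\}$, as in \cite{HIL}. This is a non-empty union of cosets of $\Lambda$, and
\[\tfrac12\Gamma_{2\alpha}\subset\Gamma_\alpha\subset\tfrac12\omega(L^\times).\]
Since $[\omega(\wt\K^\times):\Lambda]$ is finite, the assertions on indices follow. In the second case, the substitution $(y,z)\mapsto(cy,c^2z)$ with $c\in\K^\times$ shows that $\Gamma_\alpha$ is also stable under $\Lambda$. So in all cases
\begin{equation}\label{eq:values}
\Gamma_\alpha+\Lambda=\Gamma_\alpha.
\end{equation}
As $\Lambda$ is cofinal in $R$, each $\Gamma_\alpha$ is unbounded.

The systems $\Phi$ and $\Phi_\nd$ have the same walls, sectors and Weyl group. Properties (A1), (A2), (F) and (O) depend on nothing else, so by section~\ref{sec:space} they hold for the type $(\A,\Phi,(\Gamma_\alpha),\wt W)$. Theorem~\ref{thm:criterion} now gives Theorem~\ref{thm:main}(i).

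\section{Projections and their fibres}\label{sec:proj}

We keep the notation of Theorem~\ref{thm:main}(ii). If $R_0=0$, then $\pi$ is the identity and each $\I_X$ is a point. So we assume $R_0\neq0$.

\subsection{Construction}

The valuation $\pi\circ\omega$ of $\wt\K$ is $\Sigma$-invariant, which is all that Proposition~\ref{prop:descent} requires. It gives the maps $\pi\circ\varphi_\alpha$ and the action of $N$ on $\A_1=V\otimes\RF^{S_{\leq s}}$ induced by $\nu$. The decompositions in (V4) are the same for both valuations. Put $\I=\I(\K,\omega,\GB)$ and $\I_1=\I(\K,\pi\circ\omega,\GB)$. For $X\in\A_1$, the symbols $U_{\alpha,X}$, $U_X$ and $U_X^\pm$ refer to $\pi\circ\omega$.

Since $U_x\subset U_{\pi(x)}$, the map $\pi:[g,x]\mapsto[g,\pi(x)]$ from $\I$ to $\I_1$ is well defined. It is clearly equivariant and surjective. By equivariance, it is enough to describe the fibre over a point $X\in\A_1$.

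Choose $o\in\A$ above $X$, and put $\E=\A\cap\pi^{-1}(X)=o+V\otimes R_0$. The group $U_X$ fixes $X$, so it acts on the fibre. If $y\in\A$ and $gy\in\pi^{-1}(X)$, then \eqref{eq:action} in $\I_1$ gives $g\in nU_{\pi(y)}=U_Xn$ with $ny\in\E$. Hence
\begin{equation}\label{eq:fibre}
\pi^{-1}(X)=U_X\,\E.
\end{equation}
An element $u\in U_\alpha$ lies in $U_{\alpha,X}$ if and only if $D(u)$ meets $\E$. In that case, either $\alpha(X)+\pi(\varphi(u))>0$ and $D(u)\supset\E$, or $\alpha(X)+\pi(\varphi(u))=0$ and $H(u)$ meets $\E$.

\subsection{The apartments of a fibre}

Let $\Phi_X$ be the set of $\alpha\in\Phi_\nd$ such that some wall $H_{\alpha,\lambda}$ meets $\E$. Let $\wt W_X$ be the group generated by the reflections in the walls that meet $\E$.

\begin{lemma}\label{lem:WX}
We have $\nu(N\cap U_X)=\wt W_X$.
\end{lemma}

\begin{proof}
If $H(u)$ meets $\E$, then $m(u)\in N\cap U_X$ by (V4). Conversely, by Proposition~\ref{prop:factor} for $\pi\circ\omega$, the group $N\cap U_X$ is generated by the elements $n(u,v)$ for that valuation, with $u\in U_{\alpha,X}$ and $v\in U_{-\alpha,X}$.

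If $\pi(\varphi(u)+\varphi(v))=0$, then $n(u,v)=m(u)$ and $H(u)$ meets $\E$. Otherwise $\varphi(u)+\varphi(v)>0$ as well. In that case $n(u,v)$ is the first factor of $vu\in TU_\alpha U_{-\alpha}$, which by \eqref{eq:unique} is the same for both valuations. So $\nu(n(u,v))=1$.
\end{proof}

The group $\wt W_X$ preserves $\E$ and permutes the walls that meet it. So $\Phi_X$ is stable under its own reflections, and it is a root system. Let $V'\subset V$ be the span of its coroots, so that $V=V'\oplus\Phi_X^\perp$ and $V'\simeq V/\Phi_X^\perp$. Put
\[\A_X=o+V'\otimes R_0,\qquad V_0=\Phi_X^\perp\otimes R_0,\qquad\Gamma_{X,\alpha}=(\Gamma_\alpha+\alpha(o))\cap R_0\quad(\alpha\in\Phi_X).\]
Then $\E=\A_X\times V_0$, and $\wt W_X$ acts on the first factor only. With origin $o$, the tuple $(\A_X,\Phi_X,(\Gamma_{X,\alpha}),\wt W_X)$ is an apartment type over $R_0$. The sets $\Gamma_{X,\alpha}$ are unbounded, by \eqref{eq:values} and because $\Lambda\cap R_0$ is cofinal in $R_0$. For $u\in U_{\alpha,X}$ we have
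\begin{equation}\label{eq:trace}
D(u)\cap\E=D'(u)\times V_0,
\end{equation}
where either $D'(u)=\A_X$, or $\alpha\in\Phi_X$ and $D'(u)$ is a half-apartment of $\A_X$ on which $\alpha$ is bounded below.

\begin{lemma}\label{lem:fibreA2}
Let $h\in U_X$. Then $\E\cap h^{-1}\A=\Omega'\times V_0$ with $\Omega'$ enclosed in $\A_X$, and $h$ acts on this set as an element of $\wt W_X$.
\end{lemma}

\begin{proof}
Suppose that the set is non-empty, and write $h=nu^-u^+$ as in Proposition~\ref{prop:A2}. Each $D(u_\alpha)$ meets $\E$, so each $u_\alpha$ lies in $U_X$. Hence $n\in N\cap U_X$. Now apply \eqref{eq:trace} and Lemma~\ref{lem:WX}.
\end{proof}

Put $\I_X=U_X\A_X$, with the charts $y\mapsto hy$ for $h\in U_X$. By Lemmas~\ref{lem:WX} and~\ref{lem:fibreA2}, it satisfies (A1) and (A2). Let $h\in U_X$, $y,y'\in\A_X$ and $v,v'\in V_0$. Lemma~\ref{lem:fibreA2} also shows that $h(y+v)=y'+v'$ if and only if $hy=y'$ and $v=v'$. Together with \eqref{eq:fibre}, this says that
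\begin{equation}\label{eq:product}
\I_X\times V_0\longrightarrow\pi^{-1}(X),\qquad(hy,v)\longmapsto h(y+v)
\end{equation}
is a well-defined bijection.

\subsection{Proof of part (ii)}

By Theorem~\ref{thm:criterion}, it remains to check (F) and (O) for $\I_X$. As $U_X$ is transitive on its apartments, we may assume that the given sector-germ or sector lies in $\A_X$. Let $C'$ be its direction, and let $B=h\A_X$ with $h\in U_X$. Choose a positive system of $\Phi$ containing the one that $C'$ defines in $\Phi_X$. By \eqref{eq:trace}, each element of $U_X^+$ fixes a sector of $\A_X$ of direction $C'$. Likewise, for $z\in\A_X$, the group $U_z^\pm$ fixes $z\pm\ov{C'}$.

\emph{Property} (F). By Proposition~\ref{prop:F}, finitely many apartments $u_i\A$ with $u_i\in U^+$ cover $h\A$. Suppose that $u_iy\in B$ with $y\in\A$. Then $u_i\pi(y)=X$. Lemma~\ref{lem:unip} in $\I_1$ gives $\pi(y)=X$ and $u_i\in U_X^+$, and \eqref{eq:product} then gives $y\in\A_X$. So $B$ is covered by the $u_i\A_X$ with $u_i\in U_X^+$. All of these contain the sector-germ of direction $C'$.

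\emph{Property} (O). Let $z\in\A_X\cap B$. By Proposition~\ref{prop:O}, we have $h=u^+u^-n$ with $u^\pm\in U_z^\pm\subset U_X$. Then $n\in N\cap U_X$, so $B=u^+u^-\A_X$. The apartment $u^+\A_X$ contains $z+\ov{C'}$, and its opposite sector $u^+(z-\ov{C'})=u^+u^-(z-\ov{C'})$ lies in $B$.

This proves Theorem~\ref{thm:main}(ii).

\section{Axioms (A3) to (A6)}\label{sec:axioms}

We finally prove Theorem~\ref{thm:criterion}. Let $\I$ satisfy (A1), (A2), (F) and (O). If $\Phi$ is empty, then (F) forces $\I$ to be a point, so we assume $\Phi\neq\emptyset$.

By (A2), a sector or germ of one apartment that lies in another is also a sector or germ of the second. If an apartment contains a point $z$ and a sector-germ $e$, we write $z+e$ for its sector with base point $z$ and germ $e$. By (A2) and Lemma~\ref{lem:basic}(3):
\begin{equation}\label{eq:sector}
\text{every apartment containing $z$ and $e$ contains $z+e$.}
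\end{equation}
For the same reason, an apartment containing a local chamber at $x$ contains $x$.

Apply Lemma~\ref{lem:basic}(2) to the covering given by (F). We find that \emph{any germ and any sector-germ lie in a common apartment}. In particular, (A4) holds.

\subsection{Axiom (A3)}

\begin{proposition}\label{prop:key}
Let $\cc$ be a local chamber at $x$, and let $B$ be an apartment. For each of the $|W|$ sector-germs $c$ of $B$, choose an apartment $A_c$ containing $\cc$ and $c$. Then the $A_c$ cover $B$.
\end{proposition}

\begin{proof}
Let $Y$ be the set of points of $B$ that lie in an apartment together with $\cc$. Let $z\in Y$, and take an apartment containing $z$ and $\cc$. By Lemma~\ref{lem:basic}(1) and (2), it has a sector-germ $e$ such that $z+e$ contains $\cc$, and hence $x$. We draw two consequences.

\emph{Step 1: $z$ lies in some $A_c$.} By (O), there is an apartment containing $z+e$ in which the opposite sector is $z+c$ for a sector-germ $c$ of $B$. In that apartment, $x\in z+e$ means that $z\in x+c$. By \eqref{eq:sector}, we have $x+c\subset A_c$. It follows that $Y=\bigcup_c(B\cap A_c)$ is a finite union of polyhedra of $B$.

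\emph{Step 2: $Y$ contains the complement of finitely many polyhedra that miss $z$.} By (F), finitely many apartments $B_j$ containing $e$ cover $B$. If $z\in B_j$, then $B_j$ contains $z+e$ by \eqref{eq:sector}. It therefore contains $\cc$, and $B\cap B_j\subset Y$. The other sets $B\cap B_j$ are polyhedra that miss $z$.

\emph{Step 3: $Y=B$.} Identify $B$ with $\A$, and let $y\in B$. Choose $v\in V$ on which no root vanishes, and put
\[J=\{t\in R\mid t\geq0,\ y+tv\in Y\}.\]
This set is non-empty: if $c$ is the sector-germ in the direction of $v$, then $y+tv\in A_c$ for large $t$. By Step 1 and Lemma~\ref{lem:basic}(5), it is a finite union of closed intervals. So it has a least element $t_0$.

Apply Step 2 to $z=y+t_0v$. Every $t\geq0$ outside $J$ then lies in one of finitely many closed intervals that miss $t_0$. If $t_0>0$, these intervals cannot cover $[0,t_0[$, because $R$ is densely ordered. This contradicts the minimality of $t_0$. Hence $t_0=0$ and $y\in Y$.
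\end{proof}

Thus any point lies in an apartment together with any local chamber, and (A3) holds.

\subsection{Axiom (A5)}

Let $x\in A$, and choose a local chamber $\cc$ of $A$ at $x$. If an apartment $A'$ contains $\cc$, there is an isomorphism $A'\to A$ fixing $\cc$, by (A2). It is unique by Lemma~\ref{lem:basic}(4). By (A2) and this uniqueness, the isomorphisms for $A'$ and $A''$ agree on $A'\cap A''$. By Proposition~\ref{prop:key}, they therefore define a map $\rho:\I\to A$. This map is the identity on $A$, and $\rho^{-1}(x)=\{x\}$.

Let $p,q\in\I$. Choose an apartment $B$ containing both, and identify it with $\A$. It is covered by the polyhedra $B\cap A_c$ of Proposition~\ref{prop:key}, and $\rho$ is isometric on each of them. Choose $C$ with $q-p\in\ov C$. Write $q-p=\sum_i\lambda_i\varpi_i$, where $\lambda_i\geq0$ and the $\varpi_i\in V$ are the fundamental coweights.

Consider the broken line from $p$ to $q$ with successive steps $\lambda_i\varpi_i$. By Lemma~\ref{lem:basic}(5), each step meets each $B\cap A_c$ in a closed interval. Cut the line at its corners and at the end points of all these intervals. An interval that contains the midpoint of two consecutive cuts contains both of them. So we get points $p=p_0,p_1,\dots,p_k=q$ such that $p_{j+1}-p_j\in\ov C$ and any two consecutive points lie in a common $A_c$. The norm is additive on $\ov C$. The triangle inequality in $A$ now gives
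\[d(\rho(p),\rho(q))\leq\sum_jd(\rho(p_j),\rho(p_{j+1}))=\sum_j\|p_{j+1}-p_j\|=d(p,q).\]
This proves (A5).

\subsection{Axiom (A6)}

Let $A_1$, $A_2$, $A_3$ meet pairwise in half-apartments. Suppose that $D_2=A_1\cap A_2$ and $D_3=A_1\cap A_3$ are disjoint. Two half-apartments of $A_1$ contain a common sector-germ unless they face in opposite directions. So, in a chart of $A_1$, we have $D_2=\{\alpha\geq\lambda\}$ and $D_3=\{\alpha\leq\mu\}$ with $\mu<\lambda$. Every sector-germ of $A_1$ lies in $D_2$ or in $D_3$. Choose $z\in A_1$ with $\mu<\alpha(z)<\lambda$, and choose a sector-germ $e$ in $A_2\cap A_3$.

By (F), the sector $z+e$ exists. By (O), some apartment $A$ contains $z+e$ and a sector-germ $c$ of $A_1$ that is opposite to $e$ in $A$. For $i=2$ or $i=3$, the apartment $A_i$ contains $c$, and it also contains $e$. By (A2) and Lemma~\ref{lem:basic}(3), we get $A\subset A_i$. So $z\in A_1\cap A_i=D_i$, contrary to the choice of $z$.

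This proves (A6). The proofs of Theorem~\ref{thm:criterion} and of Theorem~\ref{thm:main} are complete.\qed

\end{document}
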